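\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{identity}[theorem]{Identity}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{\bf A Short Proof of the Autocorrelation Formulae\\ for Random Matrix Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conrey, Farmer, Keating, Rubinstein and Snaith expressed the average of a product of characteristic polynomials over $U(N)$, $USp(2N)$ and each component of $O(2N)$ as a determinant (or Schur) sum, as a combinatorial sum, and as a contour integral. We give a short proof of all these formulae, taking from group theory only Weyl's eigenvalue densities. We multiply the integrand by a sum of rational functions that is identically constant, and each term of the combinatorial sum then appears as the constant term of a polynomial. The Schur expansions follow by varying the size of the matrices. No group characters, orthogonal polynomials, Pfaffians, or identities of Cauchy or Littlewood are used.
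\end{abstract}

\section{Introduction}

Random matrices have served as a model for the zeros of $L$-functions since the work of Montgomery \cite{Mont}. Katz and Sarnak \cite{KaSa} attached a classical compact group to each of the standard families, and Keating and Snaith \cite{KS} proposed the characteristic polynomial
\[
\Lambda_M(s)=\det(I-sM)
\]
as a model for the $L$-function itself. The precise moment conjectures of \cite{Moments} are patterned on exact formulae for
\[
\int_{U(N)}\prod_{j\le m}\Lambda_{M^\dagger}(w_j)\prod_{j>m}\Lambda_M(w_j^{-1})\,dM
\qquad\text{and}\qquad
\int_G\Lambda_M(w_1)\cdots\Lambda_M(w_k)\,dM,
\]
where $G$ is $USp(2N)$ or a component of $O(2N)$, and $dM$ is Haar measure of total mass one. Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} evaluated each of these in three forms: a determinant sum, a combinatorial sum and a contour integral. The aim of this note is to prove all of their formulae by a simpler argument.

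Several other derivations are known. The shortest we know of is that of Bump and Gamburd \cite{BG}, who identify each average with an irreducible character of rectangular shape. There are also proofs by orthogonal polynomials \cite{CFS}, by Toeplitz and Hankel determinants \cite{GT}, and by Fredholm determinants \cite{BC}. (The papers \cite{BG,CFS,BC} treat ratios as well, which we do not.) The equality of the combinatorial sum with the Schur sum, which occupies much of \cite{CFKRS}, is a bounded Littlewood identity. It is due to D\'esarm\'enien, Proctor and Stembridge \cite{Des,Pro,Ste} in the symplectic case and to Okada \cite{Oka} in the orthogonal case; see also \cite{RW}.

Our proof has two steps. In the first we insert a partition of unity, in the eigenvalues and the shifts together, which splits the integral directly into the terms of the combinatorial sum. In the second we read off from that sum that a Schur coefficient does not depend on the matrix size once the size is large enough. At the smallest such size the coefficient either vanishes or reduces to that of a shorter partition.

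The partitions of unity are classical forms of Weyl's denominator formula, and we prove them below. Inserting one into a constant term is the device of Good's proof of Dyson's conjecture \cite{Good}. Treating the shifts as extra eigenvalues goes back at least to Basor and Forrester \cite{BF}, and the passage to contour integrals is the residue calculation of \cite{Moments}. We have not found either of the two steps above in the literature on these averages. The only result we quote is Weyl's integration formula \cite{Weyl} (see \cite[Theorem 3.1]{Meckes}), which is stated where it is needed.

Sections \ref{sec:U}, \ref{sec:Sp} and \ref{sec:O} treat the unitary, symplectic and orthogonal groups in turn. Throughout, $\langle\,\cdot\,\rangle$ denotes an average, $\T$ is the unit circle, $[k]=\{1,\dots,k\}$, and $w_A=\prod_{a\in A}w_a$. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_k\ge0)$ with conjugate $\lambda'$, we put
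\[
\Delta(w)=\prod_{i<j}(w_i-w_j),\qquad
S_\lambda(w)=\frac{\det[w_j^{\lambda_i+k-i}]_{i,j=1}^k}{\Delta(w)} .
\]
Formulae with denominators are identities of rational functions, so in proving them we take the $w_j$ generic. Each contour integral is over a positively oriented simple closed curve in the strip $|\mathrm{Im}\,t|<\pi$, enclosing the points $\alpha_j$ in Section \ref{sec:U} and the points $\pm\alpha_j$ afterwards.

\section{Unitary group: $U(N)$}\label{sec:U}

By Weyl's formula, the eigenvalues $z=(z_1,\dots,z_N)$ of $M\in U(N)$ have density proportional to $|\Delta(z)|^2$ on $\T^N$. For $0\le m\le n$, the autocorrelation function of \cite{CFKRS} is
\[
I_{m,n}(w)=\Big\langle\prod_{j=1}^m\Lambda_{M^\dagger}(w_j)\prod_{j=m+1}^n w_j^N\Lambda_M(w_j^{-1})\Big\rangle .
\]

\begin{theorem}\label{thm:U}
With $B=[n]\setminus A$,
\begin{align}
I_{m,n}(w)&=S_{(N^{n-m},\,0^m)}(w_1,\dots,w_n)\label{eq:Udet}\\
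&=\sum_{A\subset[n],\ |A|=m}\ \frac{w_B^N}{\prod_{a\in A,\,b\in B}(1-w_a/w_b)} .\label{eq:Usum}
\end{align}
If $w_j=e^{-\alpha_j}$ and $g(t)=e^{-N(t_{m+1}+\dots+t_n)}\prod_{a\le m<b}(1-e^{t_b-t_a})^{-1}$, then
\begin{equation}\label{eq:Uint}
I_{m,n}(w)=\frac{(-1)^{n(n-1)/2}}{(2\pi i)^n\,m!\,(n-m)!}\oint\!\cdots\!\oint
\frac{g(t)\,\Delta(t)^2}{\prod_{i,j=1}^n(t_i-\alpha_j)}\,dt_1\cdots dt_n .
\end{equation}
\end{theorem}

We need two facts. First, if $p$ is a polynomial in the $z_l$, or a polynomial in the $\bar z_l$, then
\begin{equation}\label{eq:mean}
\int_{\T^N}p\,|\Delta(z)|^2=p(0)\int_{\T^N}|\Delta(z)|^2 .
\end{equation}
Indeed, rotating every $z_l$ by $\theta$ preserves $|\Delta|^2$ and multiplies the part of $p$ of degree $d$ by $e^{\pm id\theta}$. The second fact is a partition of unity.

\begin{identity}\label{id:U}
For $0\le m\le K$,
\[
\sum_{X\subset[K],\ |X|=m}\ \prod_{a\in X,\,b\notin X}(1-u_a/u_b)^{-1}=1 .
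\]
\end{identity}

\begin{proof}
The case $m=0$ is trivial, so let $m\geq1$ and call the sum $T$. As a function of $u_1$ it is bounded at $0$ and $\infty$, with at most simple poles at the other $u_j$. But $(u_1-u_j)T$ is antisymmetric in $u_1,u_j$, so it vanishes at $u_1=u_j$. Hence $T$ has no poles and is independent of $u_1$. As $u_1\to0$, the terms with $1\notin X$ tend to $0$ and the rest tend to the sum for $(K-1,m-1)$. The identity follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U}]
The function to be averaged is
\[
\phi(z)=\prod_{l=1}^N\Big(\prod_{a\in A}(1-w_a/z_l)\prod_{b\in B}(w_b-z_l)\Big)
\]
with $A=[m]$. Since $1-w/z=-(w-z)/z$, any other $m$-subset $A$ of $[n]$ gives the same $\phi$. Multiply $\phi\,|\Delta(z)|^2=\phi\prod_{l\ne l'}(1-z_l/z_{l'})$ by Identity \ref{id:U} with $u=(w_1,\dots,w_n,z_1,\dots,z_N)$. Every denominator involving a $z_l$ cancels, so each term is a Laurent polynomial in $z$.

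If $X$ contains the index of some $z_l$, the term has degree
\[
(n-m)+(N-1)-(n+N-m)=-1
\]
in $z_l$, and so integrates to zero. Otherwise $X=A\subset[n]$, and the term is
\[
\frac{\prod_l\prod_{b\in B}(w_b-z_l)}{\prod_{a\in A,\,b\in B}(1-w_a/w_b)}\,|\Delta(z)|^2 .
\]
Applying (\ref{eq:mean}) gives (\ref{eq:Usum}).

Multiplied by $\Delta(w)$, the term $A$ of (\ref{eq:Usum}) becomes $\pm w_B^{N+m}\Delta((w_b)_{b\in B})\Delta((w_a)_{a\in A})$. The sign is that of the permutation listing $B$ and then $A$, each in increasing order. The sum of these terms is the Laplace expansion of the determinant with exponents $N+n-1,\dots,N+m,\,m-1,\dots,0$. This is (\ref{eq:Udet}).

In (\ref{eq:Uint}) we may assume by continuity that the $\alpha_j$ are distinct. The function $g\Delta$ is holomorphic in the strip, so $g\Delta^2$ is holomorphic and vanishes when two of the $t_i$ coincide. Thus residues occur only where $t$ is a permutation of $\alpha$. Each equals $g(t)\Delta(\alpha)^2/\prod_{i\ne j}(\alpha_i-\alpha_j)=(-1)^{n(n-1)/2}g(t)$, and each term of (\ref{eq:Usum}) occurs $m!\,(n-m)!$ times as such a $g(t)$.
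\end{proof}

\section{Unitary symplectic group: $USp(2N)$}\label{sec:Sp}

We set up notation that will also cover the orthogonal groups. Let $q(u)$ be one of the polynomials $1$, $1+u$, $1-u$, $1-u^2$, and let $d$ be its degree. In any number of variables put
\[
R(u)=\prod_jq(u_j)\prod_{i<j}(1-u_iu_j),
\]
and write $u^{(A)}$ for the list $u$ with $u_a$ replaced by $1/u_a$ for each $a\in A$. The \emph{$q$-density} on $\T^r$ is the probability density proportional to
\[
|\Delta(z)R(z)|^2=\prod_l|q(z_l)|^2\prod_{l<l'}(2\cos\theta_l-2\cos\theta_{l'})^2,\qquad z_l=e^{i\theta_l}.
\]
It is unchanged when any $z_l$ is inverted. We also put
\[
L(w)=\prod_{l=1}^r(1-wz_l)(1-w/z_l)=w^{2r}L(1/w).
\]
Weyl's formula for $USp(2N)$ says that $\Lambda_M=L$, where $r=N$ and $z$ has the $q$-density for $q=1-u^2$. We allow $N=0$, in which case $\Lambda_M=1$. Finally, let
\[
\J[h]=\frac{(-1)^{k(k-1)/2}\,2^k}{(2\pi i)^k\,k!}\oint\!\cdots\!\oint
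\frac{h(t)\,\Delta(t_1^2,\dots,t_k^2)^2\,t_1\cdots t_k}{\prod_{i,j=1}^k(t_i-\alpha_j)(t_i+\alpha_j)}\,dt_1\cdots dt_k .
\]

\begin{theorem}\label{thm:Sp}
The average $I(USp(2N),w)=\langle\Lambda_M(w_1)\cdots\Lambda_M(w_k)\rangle$ is given by
\begin{align}
I(USp(2N),w)&=\sum_{\substack{\lambda_1\le 2N\\ \text{all }\lambda_j\text{ even}}}S_\lambda(w)\label{eq:Spdet}\\
&=(w_1\cdots w_k)^N\sum_{\epsilon\in\{\pm1\}^k}\ \prod_jw_j^{\epsilon_jN}\prod_{i\le j}(1-w_i^{-\epsilon_i}w_j^{-\epsilon_j})^{-1}\label{eq:Spsum}\\
&=e^{N\sum_j\alpha_j}\,\J\Big[e^{N\sum_jt_j}\prod_{i\le j}(1-e^{-t_i-t_j})^{-1}\Big],\label{eq:Spint}
\end{align}
where $w_j=e^{\alpha_j}$ in the last line.
\end{theorem}

The determinant sum of \cite{CFKRS} is (\ref{eq:Spdet}) written in terms of $i_j=\lambda_{k+1-j}+j-1$, for which
\begin{equation}\label{eq:dict}
S_\lambda(w)=\frac{\det[w_a^{i_b}]_{a,b=1}^k}{\prod_{a<b}(w_b-w_a)} .
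\end{equation}
The range of summation becomes $0\le i_1<\dots<i_k\le 2N+k-1$ with $i_j\equiv j-1 \pmod 2$.

Again we begin with a partition of unity.

\begin{identity}\label{id:Sp}
We have $\sum_{A\subset[K]}1/R(u^{(A)})=\kappa$, where $\kappa=2$ if $q=1$ and $K\ge1$, and $\kappa=1$ otherwise.
\end{identity}

\begin{proof}
The case $K=0$ is trivial. The sum $T$ is invariant under permuting and inverting the variables. As a function of $u_1$ it is bounded at $0$ and $\infty$, with at most simple poles at $\pm1$ and at $u_j^{\pm1}$, $j\ge2$. There is no pole at $u_j$, as in Identity \ref{id:U}, and hence none at $u_j^{-1}$. There is none at $\pm1$, because $(u_1-u_1^{-1})T$ changes sign when $u_1$ is inverted. So $T$ is independent of $u_1$. As $u_1\to0$, the terms with $1\notin A$ tend to the sum for $K-1$. The others tend to $0$, unless $K=1$ and $q=1$, when $T=2$.
\end{proof}

The next lemma gives the combinatorial sum for all the remaining groups at once.

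\begin{lemma}\label{lem:main}
Let $z$ have the $q$-density on $\T^r$, where $r\ge1$ if $q=1$. Then
\begin{equation}\label{eq:main}
\langle L(w_1)\cdots L(w_k)\rangle=\sum_{A\subset[k]}\frac{w_A^{2r}}{R(w^{(A)})} .
\end{equation}
\end{lemma}

\begin{proof}
Since $R(z,w)=R(z)R(w)\prod_{j,l}(1-w_jz_l)$, we have on the torus
\[
\frac{\prod_jL(w_j)}{R(z,w)}\,|\Delta(z)R(z)|^2
=\frac1{R(w)}\Big(\overline{R(z)}\,\prod_{j,l}(1-w_j\bar z_l)\Big)|\Delta(z)|^2 .
\]
The bracket is a polynomial in the $\bar z_l$ with constant term $1$. So by (\ref{eq:mean}) the average of $\prod_jL(w_j)/R(z,w)$ is $C/R(w)$, where $C$ does not depend on $k$ or $w$. Inverting some of the $z_l$ changes neither $L$ nor the density, and $L(w)=w^{2r}L(1/w)$. Therefore, for all $A\subset[k]$ and $B\subset[r]$,
\[
\Big\langle\frac{\prod_jL(w_j)}{R(z^{(B)},w^{(A)})}\Big\rangle=\frac{C\,w_A^{2r}}{R(w^{(A)})} .
\]
Sum over $A$ and $B$. By Identity \ref{id:Sp} we obtain (\ref{eq:main}) with its left side multiplied by $\kappa$ and its right side by $2^rC$. The case $k=0$ shows that $\kappa=2^rC$.
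\end{proof}

Taking $q=1-u^2$ and $r=N$, with $\epsilon_j=1$ exactly when $j\in A$, we obtain (\ref{eq:Spsum}).

We turn to the Schur sum. If $f$ is a symmetric power series in $w_1,\dots,w_k$, then $\Delta f$ is antisymmetric, so $f=\sum_\lambda c(\lambda)S_\lambda$. Here $c(\lambda)$, the \emph{Schur coefficient} of $f$, is the coefficient of $\prod_jw_j^{\lambda_j+k-j}$ in $\Delta f$. We let $k$ vary: it is always the number of parts of $\lambda$, zeros included. For $k=0$ all our series equal $1$.

\begin{lemma}\label{lem:rules}
\emph{(i)} Suppose that every $\Lambda_M$ in an average has degree $n$ and leading coefficient $\sigma$. Then the Schur coefficients of $\langle\prod_j\Lambda_M(w_j)\rangle$ vanish for $\lambda_1>n$, and satisfy $c(n,\lambda_2,\dots,\lambda_k)=\sigma\,c(\lambda_2,\dots,\lambda_k)$.

\emph{(ii)} The function $\Delta(w)/R(w^{(A)})$ is a power series divisible by $w_A^{\,k-1+d}$.
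\end{lemma}

\begin{proof}
(i) As a polynomial in $w_1$, the product $\Delta(w)\prod_j\Lambda_M(w_j)$ has leading term $\sigma w_1^{n+k-1}\Delta(w_2,\dots,w_k)\prod_{j\ge2}\Lambda_M(w_j)$.

(ii) A pair $i<j$ contributes the factor $(w_i-w_j)/(1-w_iw_j)$ if neither index is in $A$, and $-w_iw_j$ times this if both are. It contributes $w_i$ if only $i$ is in $A$, and $-w_j$ if only $j$ is. Finally, $1/q(1/w_j)=\pm w_j^d/q(w_j)$.
\end{proof}

\begin{proof}[Proof of (\ref{eq:Spdet})]
Let $c_N(\lambda)$ and $c(\lambda)$ be the Schur coefficients of $I(USp(2N),w)$ and of $1/R(w)$. By (ii), the term $A$ of (\ref{eq:main}), multiplied by $\Delta(w)$, is divisible by $w_A^{2N+k+1}$. If $\lambda_1\le2N+1$, every exponent $\lambda_j+k-j$ is at most $2N+k$, so only $A=\emptyset$ contributes. Thus
\begin{equation}\label{eq:stable}
c_N(\lambda)=c(\lambda)\qquad\text{whenever }\lambda_1\le2N+1 .
\end{equation}
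Given $\lambda$, choose $N=\lfloor\lambda_1/2\rfloor$ and apply (i) and (\ref{eq:stable}). If $\lambda_1$ is odd, we get $c(\lambda)=0$. If it is even, we get $c(\lambda)=c(\lambda_2,\dots,\lambda_k)$. Hence $c(\lambda)$ is $1$ if all parts are even and $0$ otherwise. For arbitrary $N$, (i) and (\ref{eq:stable}) now give (\ref{eq:Spdet}).
\end{proof}

It remains to pass to the contour integral.

\begin{lemma}\label{lem:res}
Suppose that $h$ is symmetric, that $h(t)\Delta(t_1^2,\dots,t_k^2)\,t_1\cdots t_k$ is holomorphic in the strip, and that the $2k$ numbers $\pm\alpha_j$ are distinct. Then
\[
\J[h]=\sum_{\epsilon\in\{\pm1\}^k}h(\epsilon_1\alpha_1,\dots,\epsilon_k\alpha_k).
\]
\end{lemma}

\begin{proof}
The numerator in $\J[h]$ is holomorphic and vanishes when $t_i^2=t_j^2$ for some $i\ne j$. So residues occur only where $t$ is a signed permutation of $\alpha$. Each equals
\[
\frac{h(t)\,\Delta(\alpha_1^2,\dots,\alpha_k^2)^2\prod_jt_j}{\prod_j2t_j\prod_{i\ne j}(\alpha_i^2-\alpha_j^2)}=(-1)^{k(k-1)/2}\,2^{-k}h(t),
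\]
and each choice of signs occurs $k!$ times.
\end{proof}

This turns (\ref{eq:Spsum}) into (\ref{eq:Spint}) for generic $\alpha$, and so by continuity for all $\alpha$ in the strip. Theorem \ref{thm:Sp} is proved.

\subsection{Comparison with earlier proofs}

In \cite{CFKRS} the determinant sum is found first, and (\ref{eq:Spsum}) is deduced from it by an induction resting on two polynomial identities. In \cite{BG}, (\ref{eq:Spsum}) comes from a symplectic dual Cauchy identity, the orthogonality of characters and Weyl's character formula. These are replaced here by Identity \ref{id:Sp} and the cancellation in Lemma \ref{lem:main}.

The Schur expansion (\ref{eq:Spdet}) is usually a separate theorem, proved for instance by Pfaffian minor summation \cite{Oka} or by evaluating group integrals of Schur functions \cite{RW}. Here it is a comparison of degrees. Littlewood's expansion of $\prod_{i\le j}(1-w_iw_j)^{-1}$ is obtained along the way.

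\section{Orthogonal group: $O(2N)$}\label{sec:O}

Since the argument varies the matrix size, we include odd sizes. For $n\ge1$ and $\sigma=\pm1$, let $O_\sigma(n)$ be the component of $O(n)$ on which $\det(-M)=\sigma$, so that $\sigma$ is the leading coefficient of $\Lambda_M$. Weyl's formula says that on this component $\Lambda_M=qL$, where $n=2r+d$ and $z$ has the $q$-density on $\T^r$, with $q$ as follows:
\[
\begin{array}{c|cc}
 & \sigma=1 & \sigma=-1\\ \hline
n\text{ even} & 1 & 1-u^2\\
n\text{ odd} & 1+u & 1-u
\end{array}
\]
Put $E(w)=\prod_{i<j}(1-w_iw_j)$.

\begin{theorem}\label{thm:O}
On $O_\sigma(n)$,
\begin{align}
\langle\Lambda_M(w_1)\cdots\Lambda_M(w_k)\rangle
&=\sum_{\substack{\lambda_1\le n\\ \lambda'_1,\dots,\lambda'_n\text{ even}}}S_\lambda(w)
\;+\;\sigma\sum_{\substack{\lambda_1\le n\\ \lambda'_1,\dots,\lambda'_n\text{ odd}}}S_\lambda(w)\label{eq:Odet}\\
&=\sum_{A\subset[k]}\frac{\sigma^{|A|}\,w_A^n}{E(w^{(A)})} .\label{eq:Osum}
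\end{align}
\end{theorem}

\begin{proof}
Multiplying (\ref{eq:main}) by $\prod_jq(w_j)$, and using $q(w)=\sigma w^dq(1/w)$, gives (\ref{eq:Osum}).

Let $c_{n,\sigma}(\lambda)$ and $c(\lambda)$ be the Schur coefficients of the average and of $1/E(w)$. Parts of $\lambda$ beyond the $k$th are read as $0$. By Lemma \ref{lem:rules}(ii) with $q=1$, the term $A$ of (\ref{eq:Osum}) can contribute to $c_{n,\sigma}(\lambda)$ only if $\lambda_j\ge n+j-1$ for every $j\in A$. If $\lambda_1<n$, this leaves only $A=\emptyset$. If $\lambda_2\le n$, it leaves at most $A=\emptyset$ and $A=\{1\}$, and the latter term changes sign with $\sigma$. Hence
\begin{align}
c(\lambda)&=c_{n,\sigma}(\lambda)&&\text{if }\lambda_1<n,\label{eq:st1}\\
c(\lambda)&=\tfrac12\big(c_{n,1}(\lambda)+c_{n,-1}(\lambda)\big)&&\text{if }\lambda_2\le n.\label{eq:st2}
\end{align}

We first find $c(\lambda)$. Setting $w_2=\dots=w_k=0$ in $1/E=\sum c(\lambda)S_\lambda$ gives $1=\sum_\ell c(\ell,0,\dots,0)w_1^\ell$, which settles the case $\lambda_2=0$. Otherwise choose $n=\lambda_2$ in (\ref{eq:st2}) and apply Lemma \ref{lem:rules}(i). If $\lambda_1>\lambda_2$, we get $c(\lambda)=0$. If $\lambda_1=\lambda_2$, we apply it twice and get $c(\lambda)=c(\lambda_3,\dots,\lambda_k)$, since $\sigma^2=1$. So $c(\lambda)$ is $1$ if $\lambda_1=\lambda_2$, $\lambda_3=\lambda_4,\dots$, that is, if all the $\lambda'_i$ are even. Otherwise it is $0$.

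Now fix $n$. Only $\lambda_1\le n$ can occur, and we write $\lambda=(n^p,\mu)$ with $\mu_1<n$. By Lemma \ref{lem:rules}(i) and (\ref{eq:st1}), $c_{n,\sigma}(\lambda)=\sigma^pc(\mu)$. We have $\lambda'_i=p+\mu'_i$ for $i\le n$, and $\mu'_n=0$. So $c(\mu)=1$ exactly when $\lambda'_1,\dots,\lambda'_n$ all have the same parity, and that parity is then the parity of $p$. This is (\ref{eq:Odet}).
\end{proof}

We now read off the formulae in the form given in \cite{CFKRS}. In both subsections $\epsilon_j=1$ exactly when $j\in A$, the contour integrals have $w_j=e^{\alpha_j}$, and
\[
g(t)=e^{N\sum_jt_j}\prod_{i<j}(1-e^{-t_i-t_j})^{-1}.
\]

\subsection{$O^-(2N)$}

This is the component $O_{-1}(2N)$, and the normalization in \cite{CFKRS} is $I(O^-(2N),w)=(-1)^k\langle\prod_j\Lambda_M(w_j)\rangle$. Here $\Lambda_M(w)=(1-w^2)L(w)$, and $L$ is distributed as the characteristic polynomial on $USp(2N-2)$. Also $(-1)^{k+|A|}=\prod_j\epsilon_j$. So (\ref{eq:Spdet}), (\ref{eq:Osum}) and Lemma \ref{lem:res} give, in turn,
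\begin{align}
I(O^-(2N),w)&=\prod_j(w_j^2-1)\sum_{\substack{\lambda_1\le2N-2\\ \text{all }\lambda_j\text{ even}}}S_\lambda(w)\label{eq:Omdet}\\
&=(w_1\cdots w_k)^N\sum_{\epsilon\in\{\pm1\}^k}\ \prod_j\epsilon_jw_j^{\epsilon_jN}\prod_{i<j}(1-w_i^{-\epsilon_i}w_j^{-\epsilon_j})^{-1}\\
&=e^{N\sum_j\alpha_j}\,\J\Big[g(t)\prod_j\frac{\alpha_j}{t_j}\Big].\label{eq:Omint}
\end{align}
By (\ref{eq:dict}), the sum in (\ref{eq:Omdet}) is the determinant sum over $0\le i_1<\dots<i_k\le2N+k-3$ with $i_j\equiv j-1\pmod 2$.

The arXiv text of \cite{CFKRS} has $2N+k-1$ for this upper limit, and includes the diagonal factors $i=j$ in (\ref{eq:Omint}). Both are misprints, as the case $N=k=1$, where the average is $w_1^2-1$, shows.

\subsection{$SO(2N)$}

This is the component $O_1(2N)$. Theorem \ref{thm:O} and Lemma \ref{lem:res} show that $I(SO(2N),w)=\langle\prod_j\Lambda_M(w_j)\rangle$ is given by
\begin{align}
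I(SO(2N),w)&=\sum_{\substack{\lambda_1\le2N\\ \lambda'_1,\dots,\lambda'_{2N}\text{ even}}}S_\lambda(w)
\;+\sum_{\substack{\lambda_1\le2N\\ \lambda'_1,\dots,\lambda'_{2N}\text{ odd}}}S_\lambda(w)\label{eq:SOdet}\\
&=(w_1\cdots w_k)^N\sum_{\epsilon\in\{\pm1\}^k}\ \prod_jw_j^{\epsilon_jN}\prod_{i<j}(1-w_i^{-\epsilon_i}w_j^{-\epsilon_j})^{-1}\\
&=e^{N\sum_j\alpha_j}\,\J[g].
\end{align}
The first sum in (\ref{eq:SOdet}) is over $\lambda_1=\lambda_2$, $\lambda_3=\lambda_4,\dots$, and the second is over $\lambda_1=2N$, $\lambda_2=\lambda_3$, $\lambda_4=\lambda_5,\dots$. In the notation of (\ref{eq:dict}), the indices $0\le i_1<\dots<i_k\le2N+k-1$ therefore pair off from the top into consecutive integers, either at once or after $i_k=2N+k-1$ has been set aside. An index left over at the bottom must be $i_1=0$. These are the conditions in the determinant sum of \cite{CFKRS}, and the proof of all their formulae is complete.

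\subsection{Comparison with earlier proofs}

The treatment of $SO(2N)$ in \cite{CFKRS} requires a signed count of pairings, two more polynomial identities and an induction on four families of sums, while \cite{BG} uses further dual Cauchy identities and the characters of the orthogonal groups. Here the combinatorial sum is Lemma \ref{lem:main} again, and the only extra ingredient in the Schur sum is the average over the two components in (\ref{eq:st2}). The finer identities of \cite{CFKRS}, which match each half of (\ref{eq:SOdet}) with the terms having $|A|$ of one parity, follow by adding and subtracting the cases $\sigma=\pm1$ of Theorem \ref{thm:O}.

\end{document}
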